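# Are two particles enough for quantum chaos in a spin chain?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on spin-1/2 chains places the onset of strong chaos at four particles for nearest-neighbor interactions and at three for long-range ones. We prove that two particles with nearest-neighbor interactions suffice, in the limit of zero density. The model is an open XX chain of $L$ sites with very weak random fields and random interactions of strength $L^{-1/2+\delta}$. For small $\delta>0$, the two-particle levels have GOE statistics, and the off-diagonal elements of the middle-site magnetization between neighboring eigenstates are independent Gaussians. For $\delta<0$ the levels are Poissonian, and one particle is never chaotic in this chain. Both the particle number and the exponent $1/2$ are therefore sharp.

## I. Introduction

An interacting quantum system is usually called chaotic when its levels and eigenstates resemble those of a random matrix. This resemblance underlies the eigenstate thermalization hypothesis (ETH) [1]. For local Hamiltonians, the evidence for it comes mostly from exact diagonalization.

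Zisling, Santos and Bar Lev [2] asked how few particles can produce this behavior. For XXZ chains they found four with nearest-neighbor couplings and an impurity, and three with long-range couplings. Their data suggested that chaos survives at zero density. Two questions remain: *can chaos at zero density be proved?* And *can the particle number be lowered to two without extending the range of the interaction?*

Numerical work on other models gives partial answers. Three atoms show strong level repulsion in a trap with several barriers [3]. Two particles in a random potential reach intermediate statistics [4]. Two bosons with a barrier show random-matrix statistics at low energy, but lose them higher in the spectrum [5]. Closest to our model is that of Perrin, Asbóth, Fuchs and Mosseri [6], who observed signatures of chaos for two particles with a disordered contact interaction.

The proofs of random-matrix statistics for local Hamiltonians that we know concern a single particle. They cover decaying potentials [7], long thin boxes [8], random regular graphs [9], and tori of dimension $d\ge3$ with disorder vanishing as a power of the size [10]. They do not apply to our chain, which has only $O(L)$ random couplings for about $L^2/2$ states.

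We answer both questions affirmatively, for the spectral and the eigenstate indicators of Ref. [2]. The threshold agrees with the familiar heuristic that compares a matrix element with a level spacing [11]. The proof reduces the chain, near a typical energy, to a Rosenzweig–Porter matrix [12]. Universality for that matrix is known [13–15], as are ETH bounds [16]. Our contribution is the reduction and its consequences for the levels and observables of the chain.

## II. Model and Chaos Indicators

Let $\ell=L+1$ and $\hat n_i=\hat S^z_i+\frac12$. We study

$$
\hat H=\sum_{i=1}^{L-1}\left(\hat S_i^x\hat S_{i+1}^x+\hat S_i^y\hat S_{i+1}^y+\Delta_i\,\hat n_i\hat n_{i+1}\right)+\sum_{i=1}^Lh_i\hat n_i ,
$$

$$
\Delta_i=\frac{\lambda g_i}{2\sqrt\ell},\qquad \lambda=\ell^{\delta},\qquad h_i=\ell^{-0.82}\eta_i ,
$$

where $g_i,\eta_i$ are independent standard Gaussians. This is an XXZ chain with bond-dependent anisotropy and fields. It conserves the number $N$ of up-spins.

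### A. Integrable and chaotic points

For $\Delta_i=0$ the chain consists of free fermions. Without fields, the orbitals and their energies are

$$
\phi_a^0(i)=\sqrt{2/\ell}\,\sin k_ai,\qquad e_a^0=\cos k_a,\qquad k_a=\pi a/\ell .
$$

With fields we write $\phi_a,e_a$. The fields serve only to remove arithmetic coincidences among the two-particle levels. A free two-particle state is $\alpha=(a,b)$ with $a<b$, and its energy is $E_\alpha=e_a+e_b$.

For a symmetric function $\Phi$ of the two momenta and the parities of $a,b$, define

$$
\mu_E(\Phi)=\frac1{2\pi^2}\int_{[0,\pi]^2}\overline\Phi(k,k')\,\delta(\cos k+\cos k'-E)\,dk\,dk' ,
$$

where the bar averages over parities. The level density is $\ell^2\rho(E)$, with $\rho(E)=\mu_E(1)$ and $\int\rho=\frac12$. We also set $v=1-\cos k\cos k'$. On the energy shell, $1-E^2/4\le v\le2$.

The interaction couples typical free states with strength $\lambda\ell^{-2}$. Thus $\lambda$ measures it in units of the level spacing.

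### B. Indicators of chaos

The first indicator is $\langle r\rangle$, the ratio of the smaller to the larger of two consecutive spacings, averaged over the whole spectrum [17]. It equals $2\ln2-1$ for Poisson statistics. For the bulk limit of the Gaussian orthogonal ensemble (GOE), called Sine$_1$, it equals $r_{\rm GOE}\approx0.531$. The often quoted $0.536$ is the $3\times3$ approximation.

The second is the distribution of $O_{jk}=\langle\Psi_j|\hat S^z_x|\Psi_k\rangle$, with $x=\lfloor L/2\rfloor$, among neighboring eigenstates. Gaussian elements have kurtosis $\kappa=3$ and ratio $\Gamma=\overline{|O|^2}/\overline{|O|}^{\,2}=\pi/2$.

## III. Results

### A. Two particles suffice

Fix a closed interval $I$ inside $(-2,0)$ or $(0,2)$. Choose $E$ uniformly in $I$, independently of $\hat H$. Probabilities refer to both $E$ and the couplings.

**Theorem.** *Let $L\to\infty$.*

*(a) If $N=2$ and $0<\delta\le10^{-6}$, the levels, centered at $E$ and multiplied by $\ell^2\rho(E)$, converge in law to Sine$_1$ with unit density. Moreover, $\mathbb E\langle r\rangle\to r_{\rm GOE}$.*

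*(b) In the same regime, fix $n$ and let $\Psi_1,\dots,\Psi_n$ be the real eigenstates closest to $E$, with independent random signs. Then $\ell(O_{jj}+\frac12)\to2$ in probability, which is the microcanonical value. The variables $\ell^{1+\delta}O_{jk}/c(E)$, $j<k$, converge to independent standard Gaussians, where*

$$
c(E)^2=\frac{\mu_E\big((\cos^2mk+\cos^2mk')/v\big)}{2\pi^2\rho(E)^2\mu_E(v)},\qquad m=\ell-2x\in\{1,2\}.
$$

*In particular, $\kappa\to3$ and $\Gamma\to\pi/2$ in probability when $L\to\infty$ and then $n\to\infty$.*

*(c) If $N=2$ and either $\delta<0$ or $\Delta_i\equiv0$, the limit in (a) is Poisson and $\mathbb E\langle r\rangle\to2\ln2-1$. If $N=1$, then $\langle r\rangle\to1$ in probability.*

The rest of this section proves the theorem. We use the scales

$$
s=\ell^{-1.32},\qquad \tau=\ell^{-0.01},\qquad K=\ell^{0.0001},\qquad \sigma=K^5 ,
$$

so that $\tau=K^{-100}$ and $\lambda\le K^{1/100}$.

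"Whp" means with probability tending to one. We write $U\prec V$ if $|U|\le\ell^\epsilon V$ whp for every $\epsilon>0$. By Markov's inequality, it suffices to bound a conditional expectation of $|U|$ in this way. We denote by $w_t$ the centered Gaussian density of standard deviation $t$. Finally, $I'$ is a slightly larger interval of the same kind as $I$, containing $I$ in its interior.

### B. The noninteracting spectrum

Call an orbital *regular* if $\sin k_a\ge\ell^{-0.31}$ and $a\ne\ell/2$. Call a state regular if both its orbitals are. For a field $u$, let $u_{bc}=\langle\phi_b^0|u|\phi_c^0\rangle$. We work on the convex set of fields satisfying

$$
\max_i|h_i|\le\ell^{-0.82}\log\ell,\qquad \max_{b,c}|h_{bc}|\le s\log\ell .
$$

The probability of its complement is smaller than any power of $1/\ell$.

**Lemma 1.** *If $\sin k_a\ge\ell^{-0.31}$, then $\|\phi_a-\phi_a^0\|_\infty\lesssim\ell^{-1/2}\tau\log^2\ell$, and the derivative of $e_a$ along a field $u$ is*

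$$
\partial_ue_a=u_{aa}+O\big(\tau\log^2\ell\,\max|u_{bc}|\big).\tag{1}
$$

*Also, $\max_a\|\phi_a\|_\infty^2\prec\ell^{-0.41}$ and $\max_i\sum_{a\text{ irregular}}\phi_a(i)^2\prec\tau$.*

*Proof.* We have $|e_b^0-e_a^0|\gtrsim|a-b|\sin k_a/\ell$. Take a circle around $e_a^0$ whose radius is a quarter of the nearest gap. On it, the matrix $h_{bc}/(e_b^0-z)$ has absolute column sums $O(\tau\log^2\ell)$.

The Neumann series for the spectral projection then gives $\phi_a=\phi_a^0+\sum_bc_b\phi_b^0$ with $\sum_b|c_b|\lesssim\tau\log^2\ell$. This proves the first bound and, by the Hellmann–Feynman formula, Eq. (1). Completeness of the two bases gives the last bound.

For an arbitrary orbital, put $\epsilon=\ell^{-0.82}\log\ell$. The eigenvalue equation gives $\sum_b\langle\phi_b^0|\phi_a\rangle^2[(e_b^0-e_a)^2+\epsilon^2]\le2\epsilon^2$. An interval of length $u$ contains $O(1+\ell\sqrt u)$ of the $e_b^0$. Cauchy–Schwarz therefore gives $\phi_a(i)^2\lesssim\sqrt\epsilon$. ∎

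In particular, regular one-particle levels move by $O(s\log\ell)$, much less than their spacing. This proves the claim for $N=1$, where the interaction does not act.

Adding an unused Gaussian $\eta_0$, a discrete Fourier transform gives

$$
h_{aa}=s(\chi_0-\chi_a/\sqrt2),\qquad\chi_a=\chi_{\ell-a},\tag{2}
$$

where the $\chi_a$ with $0\le a<\ell/2$ are independent standard Gaussians.

Call two states *resonant*, $(a,b)\sim(a',b')$, if

$$
c_1a+c_2b\equiv c_3a'+c_4b'\pmod{2\ell}
$$

for some integers $|c_j|\le4$ with $(c_1,c_2)\neq0$ and $(c_3,c_4)\ne0$. Nonresonant states share no orbital and no variable $\chi_a$ with $a>0$.

**Lemma 2.** *Uniformly for $e\in I'$:*

*(i) A given state is resonant with $O(1+\ell\sqrt u)$ states $\beta$ satisfying $|E_\beta^0-e|\le u$.*

*(ii) If $\Phi$ is smooth in $\cos k,\cos k'$ and $t\asymp s$, then $\ell^{-2}\sum_\alpha\Phi_\alpha w_t(E_\alpha^0-e)=\mu_e(\Phi)+o(1)$.*

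*Proof.* The curve $\cos k+\cos k'=e$ is smooth. Its curvature is proportional to $ev$ and does not vanish. A line therefore meets its $u$-neighborhood in length $O(\sqrt u)$. The resonant states lie on boundedly many lines, which proves (i).

For (ii), extend the sum by symmetry to $(\mathbb Z/2\ell)^2$. The added lines contribute $O(\ell^{-1}s^{-1/2})=o(1)$. Apply Poisson summation in each parity class, as in the classical circle problem. The zero mode gives the main term.

By nonzero curvature, the coefficient at frequency $\ell\mathbf n$ is $O(|\ell\mathbf n|^{-1/2})$ [18]. By smoothness, it is negligible for $|\ell\mathbf n|>\ell^\epsilon/s$. The nonzero modes sum to $O(\ell^{-1/2}(s\ell)^{-3/2}\ell^{2\epsilon})=O(\ell^{-0.02+2\epsilon})$. ∎

Split $h=h'+h''$ into independent Gaussian fields, where $h_i''$ has standard deviation $\sigma\ell^{-3/2}$. Define

$$
d_\alpha=\ell^2(E_\alpha(h)-E),\qquad d'_\alpha=\ell^2(E_\alpha(h')-E),\qquad\omega_\alpha=(1+|d_\alpha|)^{-1}.
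$$

Equations (1) and (2) give, uniformly over regular states,

$$
d_\alpha=d_\alpha'+2\sigma\chi_0''+\sigma G_\alpha+O_\prec(\sigma\tau),\qquad G_\alpha=-(\chi_a''+\chi_b'')/\sqrt2 .\tag{3}
$$

**Lemma 3.** *For each deterministic $R\ge1$, the following bounds hold, also with $d'$ in place of $d$:*

$$
\sum_\alpha\omega_\alpha\prec1,\qquad\sum_{\alpha\text{ irregular}}\omega_\alpha\prec\ell^{-0.31},\qquad\sum_\alpha(R+|d_\alpha|)^{-2}\prec R^{-1},\tag{4}
$$

$$
\sum_{\substack{\alpha\sim\beta,\ \alpha\ne\beta\\ \text{both regular}}}\omega_\alpha\omega_\beta\prec\ell^{-1/3}.\tag{5}
$$

*For $\Phi$ as in Lemma 2, in probability,*

$$
\sum_{\alpha\text{ regular}}\Phi_\alpha w_\sigma(d_\alpha'+2\sigma\chi_0'')-\mu_E(\Phi)\to0.\tag{6}
$$

*Proof.* Given the fields, each $d_\alpha$ has density $O(\ell^{-2})$ because $E$ is uniform. There are $O(\ell^{1.69})$ irregular states. This proves (4).

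Next we bound the density of a level difference. Take distinct regular states with $E_\alpha^0\in I'$ and $|E_\alpha^0-E_\beta^0|\le s\log^2\ell$. They cannot involve the same two variables $\chi_a,\chi_b$. Otherwise their unperturbed energies would differ by $2|\cos k_a|$, $2|\cos k_b|$ or $2|E_\alpha^0|$, each of which is $\gtrsim1/\ell$.

Their first-order energy difference is thus $sZ$, where $Z$ is Gaussian with variance 1 or 2. Condition on the field components orthogonal to $Z$. By (1),

$$
E_\alpha-E_\beta=E_\alpha^0-E_\beta^0+sZ+O(s\tau\log^3\ell),\qquad\partial_Z(E_\alpha-E_\beta)=s\,[1+O(\tau\log^2\ell)].
$$

Changing variables shows that $E_\alpha-E_\beta$ has density $O(1/s)$. For nonresonant pairs, this density is at most $w_{\sqrt2s}(\,\cdot-E_\alpha^0+E_\beta^0)+O(\tau\log^3\ell/s)$. The same holds for $h'$.

Averaging over $E$ gives $\mathbb E_E\,\omega_\alpha\omega_\beta\lesssim\ell^{-2}\log\ell/(1+\ell^2|E_\alpha-E_\beta|)$. Averaging also over the fields gives

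$$
\mathbb E\,\omega_\alpha\omega_\beta\lesssim\frac{\ell^{-4}\log^4\ell}{s+|E_\alpha^0-E_\beta^0|}\qquad(E_\alpha^0\in I').
$$

By Lemma 2(i), the sum over resonant pairs is $\prec\ell^{-4}\ell^2\ell s^{-1/2}=\ell^{-0.34}$. States with $E_\alpha^0\notin I'$ have $\omega_\alpha\lesssim\ell^{-2}$, and pairs containing them contribute $\prec\ell^{-1}$. This proves (5).

For (6), we may take $\Phi\ge0$. We may also omit $2\sigma\chi_0''$, which is an independent $o(1)$ shift of $E$. Call the resulting sum $X(E)$, and let $\psi\ge0$ be a smooth cutoff supported in $I'$.

Expand $\mathbb E\int\psi X^2\,dE$ in pairs of states. Equal states contribute $O(1/\sigma)$, and distinct resonant states contribute $\prec\ell^{-0.34}$. By the density bound, the others contribute at most

$$
\ell^{-4}\sum_{\alpha,\beta}\psi(E_\alpha^0)\Phi_\alpha\Phi_\beta\,w_{\sqrt2s}(E_\alpha^0-E_\beta^0)+o(1)=\int\psi\,\mu_E(\Phi)^2dE+o(1),
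$$

where we used Lemma 2(ii). The cross term $\mathbb E\int\psi X\mu_E(\Phi)\,dE$ is a Riemann sum with the same limit. Hence $\mathbb E\int\psi\,(X-\mu_E(\Phi))^2dE\to0$. ∎

### C. A window of independent levels

Condition on $\mathcal F=(E,h',\chi_0'')$. Let $\mathcal C$ be the set of regular states with $|d'_\alpha|\le K^7$. By Lemma 3, whp its members are pairwise nonresonant, and no irregular state has $|d_\alpha|\le K^8$. The $G_\alpha$, $\alpha\in\mathcal C$, are then independent standard Gaussians.

The diagonal elements of the interaction will have slightly less variance than the GOE requires. We set aside the missing part now. Put $k_\pm=k_b\pm k_a$ and

$$
\theta_\alpha=\tfrac32\left[\sin^4(k_+/2)+\sin^4(k_-/2)\right]/v_\alpha^2\le\tfrac32 .
$$

The inequality follows from $v_\alpha=\sin^2(k_+/2)+\sin^2(k_-/2)$. Using auxiliary randomness, write

$$
\sigma G_\alpha=\sigma_\alpha G_\alpha'+\lambda v_\alpha\sqrt{\theta_\alpha}\,G_\alpha'',\qquad\sigma_\alpha^2=\sigma^2-\lambda^2v_\alpha^2\theta_\alpha,
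$$

with independent standard Gaussians $G',G''$. Define

$$
\hat d_\alpha=d'_\alpha+2\sigma\chi_0''+\sigma_\alpha G_\alpha',\qquad y_\alpha=\hat d_\alpha/v_\alpha,\qquad P=\{\alpha\in\mathcal C:|y_\alpha|\le K\}.
$$

Let $Q$ contain all other states. The same letters denote the corresponding projections. Whp, $|d_\gamma|\gtrsim K$ throughout $Q$.

**Distribution of the window.** Set $p_\alpha=v_\alpha w_\sigma(d_\alpha'+2\sigma\chi_0'')$ and $p=\sum_{\mathcal C}p_\alpha$. On $[-K,K]$, the density of $y_\alpha$ differs from $p_\alpha$ by $O(K/\sigma^2)$. By (4), only $\prec\sigma$ states have a non-negligible density there.

Le Cam's Poisson approximation [19] therefore applies with total variation error $\prec K^2/\sigma$. We may assume that:

- $M=|P|$ is Poisson with mean $2Kp$;
- the positions $y_1,\dots,y_M$ are independent and uniform on $[-K,K]$;
- the state labels are independent with law $p_\alpha/p$, and are independent of the positions.

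By (6), $p-\mu_E(v)\to0$. The mean of a function $\Phi$ of a label is $\mu_E(v\Phi)/\mu_E(v)+o(1)$.

Whp the labels satisfy no relation

$$
\sum_j(c_ja_j+c_j'b_j)\equiv0\pmod{2\ell}\tag{7}
$$

with $|c_j|,|c_j'|\le4$ and nonzero coefficients on between one and four states. To see this, fix all but one of the participating labels. At most one member of $\mathcal C$ solves the relation, since two solutions would be resonant. Each relation thus has probability $O(1/\sigma)$, and there are $O(K^4)$ relations.

**The level shift.** There is an $\mathcal F$-measurable number $\Sigma\prec1$ such that

$$
\sum_{\gamma\in Q\text{ regular}}v_\gamma/d_\gamma=\Sigma+O_\prec(K^{-1/2}).\tag{8}
$$

Outside $\mathcal C$, replace $d$ by $d'$. By (3) and (4), this costs $\prec\sigma/K^7$. Inside $\mathcal C\setminus P$, replace $d$ by $\hat d$, at cost $\prec(1+\lambda)/K$. Given $\mathcal F$, the resulting sum over $\mathcal C\setminus P$ has independent terms. Its conditional variance has expectation $O(1/K)$, by averaging over $E$. Replacing this sum by its conditional mean defines $\Sigma$.

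### D. Reduction to a random matrix

Write $\ell^2(\hat H-E)=D+\mathcal V$, with $D={\rm diag}(d_\alpha)$. In the free basis,

$$
\mathcal V_{\alpha\beta}=\frac\lambda{\sqrt\ell}\sum_ig_iF_\alpha(i)F_\beta(i),\qquad F_\alpha(i)=\frac\ell{\sqrt2}\left[\phi_a(i)\phi_b(i+1)-\phi_b(i)\phi_a(i+1)\right].
$$

On $P$, put $A={\rm diag}(\sqrt{v_\alpha})$ and $\Omega={\rm diag}(\sqrt{\omega_\alpha})$. Our GOE matrices have off-diagonal variance 1 and diagonal variance 2.

**Proposition 4.** *There are a GOE matrix $W$ and a standard Gaussian $\xi$, independent of each other and of $(\mathcal F,G')$, with the following property. Set*

$$
Y={\rm diag}(y)+\lambda W+\lambda\xi-\lambda^2\Sigma .
$$

*On any fixed disc in $z$, whp $Q(D+\mathcal V-z)Q$ is invertible on the range of $Q$, and the Schur complement on $P$ is*

$$
\mathcal M(z)=AYA-z+\mathcal E(z),\qquad\sup_z\|\Omega\mathcal E(z)\Omega\|\prec K^{-1/5}.\tag{9}
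$$

*Proof.* **The block inside the window.** Without fields,

$$
F_\alpha^0(i)=\sqrt2\left[\sin\tfrac{k_-}2\,\sin k_+(i+\tfrac12)-\sin\tfrac{k_+}2\,\sin k_-(i+\tfrac12)\right].
$$

For regular states, Lemma 1 gives $\|F_\alpha-F_\alpha^0\|_\infty\prec\tau$ uniformly.

Let ${\rm av}$ denote the average over $i=0,\dots,L$. The amplitudes vanish at both endpoints, so we may add unused Gaussians $g_0,g_L$. The average of $\cos[\pi j(i+\frac12)/\ell]$ vanishes unless $j\equiv0\pmod{2\ell}$.

Since no relation (7) holds, a product of two or four amplitudes from $P$ averages to zero unless its indices pair up. The remaining averages are

$$
{\rm av}(F_\alpha^0)^2=v_\alpha,\qquad{\rm av}(F_\alpha^0F_\beta^0)^2=v_\alpha v_\beta\ \ (\alpha\ne\beta),\qquad{\rm av}(F_\alpha^0)^4=(3-\theta_\alpha)v_\alpha^2 .
$$

These determine the Gaussian matrix $\mathcal V^0_{PP}$ built from $F^0$. With $\xi=\ell^{-1/2}\sum_ig_i$,

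$$
\mathcal V_{PP}^0+\lambda\,{\rm diag}(v_\alpha\sqrt{\theta_\alpha}G_\alpha'')=\lambda A(W+\xi)A ,
$$

where $W$ is exactly GOE. On the exceptional event, take $W$ to be an independent GOE matrix. Restoring the fields changes each entry of $\mathcal V_{PP}$ by $\prec\lambda\tau$. Together with (3), this gives, in operator norm,

$$
D_P+\mathcal V_{PP}=A({\rm diag}(y)+\lambda W+\lambda\xi)A+O_\prec(K^{-90}).\tag{10}
$$

**Bounds outside the window.** Let $f(i)$ and $\tilde f(i)$ be the sums of $\omega_\gamma F_\gamma(i)^2$ over regular and irregular states, respectively. Then

$$
\max f\prec1,\qquad{\rm av}\,\tilde f^2\prec\tau^2.\tag{11}
$$

The first bound follows from (4). For the second, consider first irregular states with $E_\gamma^0\in I'$. One of their orbitals has $\sin k\gtrsim1$, so Lemma 1 gives $\|F_\gamma\|_\infty^2\prec\ell^{0.59}$ and ${\rm av}F_\gamma^2\lesssim1$. By (4), their contribution has mean square $\prec\ell^{0.59}\ell^{-0.62}\le\tau^2$.

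The other irregular states have $\omega_\gamma\lesssim\ell^{-2}$. Summing over the second orbital bounds their contribution by a constant times $\sum_{a\text{ irregular}}[\phi_a(i)^2+\phi_a(i+1)^2]\prec\tau$. This proves (11).

Put $R=D_Q^{-1}$ and $R(i,j)=\sum_{\gamma\in Q\text{ regular}}F_\gamma(i)F_\gamma(j)/d_\gamma$. Nonresonant regular states satisfy ${\rm av}F_\gamma F_{\gamma'}\prec\tau$. Equations (4) and (5) imply

$$
\ell^{-2}\sum_{i,j}R(i,j)^2=\sum_{\gamma,\gamma'}\frac{({\rm av}F_\gamma F_{\gamma'})^2}{d_\gamma d_{\gamma'}}\prec K^{-1},\tag{12}
$$

also with $|d|$ in place of $d$. Similarly, the functions $(F_\gamma^0)^2-v_\gamma$ are orthogonal for nonresonant states. With (8), this gives

$$
{\rm av}_i\,[R(i,i)-\Sigma]^2\prec K^{-1}.\tag{13}
$$

**Averaging over the interaction.** Condition on everything except $g$, and define

$$
B=|R|^{1/2}\mathcal V_{QQ}|R|^{1/2},\qquad C=|R|^{1/2}\mathcal V_{QP}\Omega .
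$$

The regular block of $B$ has the form $\lambda\ell^{-1/2}\sum_ig_i\mathbf f_i\mathbf f_i^T$, with $|\mathbf f_i|^2\lesssim f(i)$. Wick's formula and (12) give

$$
\mathbb E_g{\rm Tr}B_{\rm reg}^4\le3\lambda^4\max_i|\mathbf f_i|^4\,\ell^{-2}\sum_{i,j}(\mathbf f_i\cdot\mathbf f_j)^2\prec\lambda^4/K.\tag{14}
$$

The other blocks of $B$, and the irregular rows of $C$, have expected squared Hilbert–Schmidt norm $\lesssim\lambda^2{\rm av}[\tilde f(f+\tilde f)]\prec\lambda^2\tau$. Also, $\mathbb E_g\|C\|_{\rm HS}^2\lesssim\lambda^2{\rm av}[f(f+\tilde f)]$. Hence

$$
\|B\|\prec\lambda K^{-1/4},\qquad\|C\|\prec\lambda.\tag{15}
$$

The regular contribution to $(\mathcal V_{PQ}R\mathcal V_{QP})_{\alpha\beta}$ is

$$
\lambda^2\ell^{-1}\sum_{i,j}g_ig_jF_\alpha(i)R(i,j)F_\beta(j).
$$

Its variance is $\prec\lambda^4/K$ by (12). Its mean is $\lambda^2\Sigma v_\alpha\delta_{\alpha\beta}+O_\prec(\lambda^2K^{-1/2})$ by (13). Both bounds are uniform in $\alpha,\beta$. Summing with weights $\omega_\alpha\omega_\beta$ and adding the irregular contribution gives

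$$
\|\Omega(\mathcal V_{PQ}R\mathcal V_{QP}-\lambda^2\Sigma A^2)\Omega\|\prec\lambda^2K^{-1/2}.
$$

Finally, the term subtracted in the Schur complement is exactly

$$
\Omega^{-1}C^T({\rm sgn}R+B-z|R|)^{-1}C\,\Omega^{-1}.
$$

The inverse exists by (15). Replacing it by ${\rm sgn}R$ has weighted error $\prec\lambda^2(\lambda K^{-1/4}+K^{-1})$. Since $\lambda\le K^{1/100}$, combining these bounds with (10) proves (9). ∎

### E. Level statistics

We use the following comparison three times.

**Lemma 5.** *Let $\mathcal M_0,\mathcal M_1$ be analytic matrices on a disc, and let $T$ be invertible. Suppose the zeros of $\det\mathcal M_0$ are simple and $3\epsilon$-separated. Suppose also that*

$$
\|T(\mathcal M_1-\mathcal M_0)T\|\le\zeta,\qquad\|T^{-1}\mathcal M_0^{-1}T^{-1}\|\le\Theta/\epsilon ,
$$

*the latter at distance at least $\epsilon$ from these zeros. If $\Theta\zeta/\epsilon\le\frac12$, then away from the boundary the zeros of the two determinants match one to one within $\epsilon$. The residues of the inverses differ by at most $2\Theta^2\zeta/\epsilon$ in the norm $\|T^{-1}\cdot T^{-1}\|$.*

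*Proof.* A Neumann series inverts $\mathcal M_0+t(\mathcal M_1-\mathcal M_0)$ outside the $\epsilon$-discs for all $t\in[0,1]$. Apply the argument principle, and integrate the difference of the inverses around each disc. ∎

**Below threshold.** Let $\delta<0$ or $\lambda=0$. By (9), (10) and $\|\Omega\mathcal V_{PP}\Omega\|\prec\lambda$, the matrix $\mathcal M(z)$ differs from ${\rm diag}(\hat d)-z$ by $\prec\lambda+K^{-1/5}$ in the weighted norm. The points $\hat d_j=v_jy_j$ are locally Poisson with density $\sum p_\alpha/v_\alpha=\rho(E)+o(1)$. Lemma 5, with $T=\Omega$, $\Theta\asymp1$ and $\epsilon=(\lambda+K^{-1/5})^{1/2}$, proves the Poisson limit in (c).

**Random-matrix input.** From now on, $\delta>0$. We need three published results about $V+\sqrt{t/M}\,W$, where $V$ is deterministic and diagonal with $\|V\|\le1$.

Write $m_V(z)=M^{-1}{\rm Tr}(V-z)^{-1}$. Assume ${\rm Im}\,m_V(u+i\eta)\asymp1$ for $|u|\le r_0$ and $\eta_*\le\eta\le10$. Assume also that, for some $\epsilon>0$,

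$$
M^{-1+\epsilon}\le\eta_*,\qquad M^\epsilon\eta_*\le t\le M^{-\epsilon}r_0^2,\qquad r_0\le M^{-\epsilon}.
$$

Let $m_t(z)=m_V(z+tm_t(z))$ define the free convolution, with quantiles $\gamma_k$. For $|u|,|\gamma_k|\le r_0/2$:

1. **Rigidity [13].** We have ${\rm Im}\,m_t(u)\asymp1$. Simultaneously for all such $k$, the $k$th eigenvalue is within $O_\prec(1/M)$ of $\gamma_k$.
2. **Universality [14, Theorem 2.2].** The correlation functions near $u$, rescaled by $M\,{\rm Im}\,m_t(u)/\pi$, converge to those of Sine$_1$. These determine the limiting point process.
3. **Gaussian eigenvectors [15, Theorem 1.3].** For any deterministic unit vector $q$ and finitely many distinct indices, the variables $|q\cdot u_k|/s_k(q)$ converge in joint moments to absolute values of independent standard Gaussians. Here $u_k$ are the normalized eigenvectors and
$$
s_k(q)^2=\frac tM\sum_j\frac{q_j^2}{|V_j-\gamma_k-tm_t(\gamma_k)|^2}.
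$$
The convergence is uniform in $q$ and the indices.

Apply these to $Y_0={\rm diag}(y)+\lambda W$, with

$$
V={\rm diag}(y)/K,\qquad t=\lambda^2M/K^2,\qquad\eta_*=\lambda/K,\qquad r_0=K^{-1/4}.
$$

Bernstein's inequality and a union bound show that $m_V$ is uniformly within $o(1)$ of the Stieltjes transform of the uniform law on $[-1,1]$, on the required domain. Thus the assumptions hold whp. Since $|m_t|\le t^{-1/2}$, the defining equation gives $m_t(u)=i\pi/2+o(1)$.

The scalar shift from $Y_0$ to $Y$ is $\prec\lambda^2\ll Kr_0$ and is independent of $W$. Therefore the eigenvalues of $Y$ near zero converge to Sine$_1$ with density $p$.

**From $Y$ to $AYA$.** Arbitrarily high moments in item 3 and a union bound give $\max u_k(j)^2\prec\lambda^{-2}$ for eigenvectors in the window $|\gamma_k|\le r_0/2$.

Put $T=(1+|Y|)^{-1/2}$. By rigidity, the part of $T^2$ in this window has trace $\prec1$. Its diagonal entries are therefore $\prec\lambda^{-2}$. The remaining part has norm $O(K^{-3/4})$. Consequently $\sum_j(T^2)_{jj}^2\prec\lambda^{-2}$.

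Let $Z$ be diagonal, with entries given by a bounded, centered function of the labels. The labels are independent of $Y$ given $\mathcal F$, so

$$
\mathbb E_{\rm labels}\|TZT\|_{\rm HS}^2\lesssim\sum_j(T^2)_{jj}^2,\qquad\text{and hence}\qquad\|TZT\|\prec\lambda^{-1}.\tag{16}
$$

Let $\bar a$ be the label mean of $1/v$, so that $p\bar a=\rho(E)+o(1)$. We have

$$
(AYA-z)^{-1}=A^{-1}(Y-zA^{-2})^{-1}A^{-1}.
$$

Apply Lemma 5 to $Y-\bar az$ and $Y-zA^{-2}$, using (16) with $Z=A^{-2}-\bar a$. Take $\Theta\asymp1$ and $\epsilon=\lambda^{-0.1}$. The separation condition holds whp because Sine$_1$ has no multiple points.

It follows that the eigenvalues of $AYA$ converge to Sine$_1$ with density $\rho(E)$. Comparing residues, its normalized eigenvectors $\psi_k$ satisfy, up to sign,

$$
\|T^{-1}(A\psi_k-\bar a^{-1/2}u_k)\|\prec\lambda^{-0.9}.\tag{17}
$$

**From $AYA$ to the chain.** Set $K_1=K^{1/20}$, $\Omega_1=(K_1+|D_P|)^{-1/2}$ and $G(z)=(AYA-z)^{-1}$. Repeating (12) and (14) with these weights gives $\|\Omega_1\mathcal V_{PP}\Omega_1\|\prec\lambda K_1^{-1/4}$. This bound and $\lambda^2\Sigma/K_1$ are both $o(1)$.

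By (10) and a Neumann series, $\|\Omega_1^{-1}G(iK_1)\Omega_1^{-1}\|\lesssim1$. The identity $GG^*={\rm Im}\,G/K_1$ then gives $\|\Omega_1^{-1}G(iK_1)\|^2\lesssim1/K_1$. Now use

$$
G(z)=G(iK_1)+(z-iK_1)G(iK_1)^2+(z-iK_1)^2G(iK_1)G(z)G(iK_1).
$$

For bounded $z$ at distance at least $\epsilon\le1$ from the spectrum, this yields $\|\Omega^{-1}G(z)\Omega^{-1}\|\lesssim K_1/\epsilon$.

Apply Lemma 5 to (9), with $T=\Omega$, $\Theta\asymp K_1$ and $\epsilon=K^{-0.02}$. The zeros of $\det\mathcal M$ are exactly the rescaled levels of the chain. This proves the Sine$_1$ limit in (a). The residues of $\mathcal M^{-1}$ are the projected eigenprojections, so also

$$
\|P\Psi_k-\psi_k\|\prec K^{-0.08},\qquad\|\Omega^{-1}P\Psi_k\|^2\lesssim K_1.\tag{18}
$$

**The average over the spectrum.** Let $\varepsilon_j$ be the levels and $r_j$ their spacing ratios. Let $r_\infty$ be the mean ratio of the limiting process, either Sine$_1$ or Poisson. For a continuous, compactly supported $\chi\ge0$ with integral one,

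$$
\ell^{-2}\sum_jr_j\ge\int_I\sum_jr_j\,\chi\big(\ell^2(\varepsilon_j-E)\big)\,dE .
$$

The inner sum is a nonnegative functional of the rescaled levels, almost surely continuous at the limit. By Fatou's lemma, the lower limit of the expected right-hand side is at least $r_\infty\int_I\rho$.

Exhaust $(-2,2)\setminus\{0\}$ by disjoint intervals. There are $(\frac12+o(1))\ell^2$ levels, so $\liminf\mathbb E\langle r\rangle\ge r_\infty$. The same argument for $1-r_j$ gives the upper bound. This completes (a) and (c).

### F. Matrix elements

**States outside the window are negligible.** The eigenvalue equation, (15) and (18) give

$$
\||D|^{1/2}Q\Psi_k\|^2\prec\lambda^2K_1\le K^{0.07}.
$$

Annihilate the particle at $x$ and apply Cauchy–Schwarz:

$$
\|\hat n_xQ\Psi_k\|^2\le2\,\||D|^{1/2}Q\Psi_k\|^2\max_b\sum_{a:\{a,b\}\in Q}\frac{\phi_a(x)^2}{|d_{ab}|}.
$$

Regular orbitals have $\phi_a(x)^2\lesssim1/\ell$, and their rescaled energies are separated by $\gtrsim\ell^{0.69}$. They contribute $O(1/(\ell K))$ to the last sum. For irregular orbitals, sum over $b$ as well and average over $E$. Lemma 1 bounds the result by $\prec\tau/\ell$. Hence $\|\hat n_xQ\Psi_k\|^2\prec K^{-0.93}/\ell$.

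The states in $P$ share no orbitals, so $P\hat n_xP$ is diagonal. Its entries are $(o_\alpha+O_\prec(\tau))/\ell$, where

$$
o_\alpha=2-(-1)^a\cos mk_a-(-1)^b\cos mk_b .
$$

Choose $\bar o$ so that $Z_j=(o_j-\bar o)/v_j$ has label mean zero. Equation (6) gives $\bar o\to2$ and

$$
{\rm Var}\,Z_j=\frac{\mu_E\big((\cos^2mk+\cos^2mk')/v\big)}{\mu_E(v)}+o(1).
$$

Using (16)–(18) and the orthonormality of the $\psi_k$, we obtain

$$
\ell\langle\Psi_k|\hat n_x|\Psi_l\rangle=\bar o\,\delta_{kl}+\bar a^{-1}\sum_jZ_ju_k(j)u_l(j)+O_\prec(\lambda^{-1.9}).\tag{19}
$$

The sum is $\prec\lambda^{-1}$ by (16). This proves the diagonal claim in (b).

**Covariances.** Consider indices with $|K\gamma_k-\lambda^2\Sigma|\le\lambda\log\ell$. Uniformly for them, item 3 gives $s_k(q)^2=(1+o(1))\sum_jq_j^2s_j^2$, where

$$
s_j^2=\frac{\lambda^2}{(y_j-\lambda^2\Sigma)^2+(\pi p\lambda^2)^2},\qquad S:=\sum_js_j^4=\frac{1+o(1)}{2\pi^2p^2\lambda^2}.
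$$

The last equality follows from the law of large numbers for the $y_j$.

Take $n$ consecutive eigenvectors with independent random signs, and let $U$ be a fixed normalized linear combination of them. By item 3, every projection $q\cdot U$ has asymptotically Gaussian moments. Polarizing over vectors $q$ supported on two coordinates gives

$$
\mathbb EU(j)^4=(3+o(1))s_j^4,\qquad\mathbb EU(j)^4U(j')^4=(9+o(1))s_j^4s_{j'}^4\quad(j\ne j').
$$

Also, $\mathbb EU(j)^8\lesssim s_j^8$ and $\sum_js_j^8=o(S^2)$. Thus $S^{-1}\sum_jU(j)^4\to3$ in mean square. Polarizing now in the coefficients of $U$ yields, in probability,

$$
S^{-1}\sum_ju_k(j)u_l(j)u_{k'}(j)u_{l'}(j)\to\delta_{kl}\delta_{k'l'}+\delta_{kk'}\delta_{ll'}+\delta_{kl'}\delta_{lk'}.\tag{20}
$$

We must also check (20) for the random indices of the levels closest to zero. Fix a tolerance, and call an index bad if (20) exceeds that tolerance for the block of $n$ indices starting there. Each index in the stated range is bad with probability $o(1)$, uniformly.

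The shift $\lambda\xi$ is independent of $Y_0$. By rigidity, it places the $k$th level in a fixed bounded interval with conditional probability

$$
\lesssim\lambda^{-1}\exp\left[-(K\gamma_k-\lambda^2\Sigma)^2/(8\lambda^2)\right].
$$

These bounds have a bounded sum, and indices outside the stated range are negligible. Hence whp no bad index lands in the interval. Enlarging the interval captures the $n$ closest levels with probability arbitrarily near one.

**Gaussianity.** Condition on $\mathcal F$ and $Y$. The $Z_j$ in (19) are independent, centered and bounded, and

$$
\max_j|u_k(j)u_l(j)|\prec\lambda^{-2}\ll\sqrt S .
$$

The Lindeberg central limit theorem and (20) show that the off-diagonal sums are asymptotically independent Gaussians. Their common variance is

$$
\bar a^{-2}S\,{\rm Var}\,Z_j=(1+o(1))\,c(E)^2/\lambda^2 .
$$

The error in (19) is $o(1/\lambda)$. This proves the Gaussian limit. The limits of $\kappa$ and $\Gamma$ follow from the law of large numbers as $n\to\infty$, which completes the proof. ∎

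## IV. Discussion

Two particles with nearest-neighbor interactions can display both random-matrix level statistics and Gaussian matrix elements at zero density. This lowers the thresholds of four and three in Ref. [2] to the smallest number at which an interaction can act, and the evidence is a proof rather than finite-size data. The interaction is responsible for the chaos, since the same chain is Poissonian when its strength falls below $L^{-1/2}$ by any power.

The result has several limits:

- Our chain has weak random interactions, whereas Ref. [2] has a uniform interaction and one impurity. The theorem neither contradicts those data nor determines the threshold of that Hamiltonian.
- The statements average over disorder and over the reference energy.
- The range $0<\delta\le10^{-6}$ locates the onset exponent, but gives no useful estimate at laboratory sizes. We have not optimized it.
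- Each eigenstate mixes about $L^{2\delta}$ free states. We prove $\Gamma\to\pi/2$ for energy differences on the scale of the level spacing, not for differences of order one.

A natural next step is to reach interactions of fixed strength. The number of mixed states is then expected to be comparable to the number of random couplings, so the independence used in Proposition 4 is lost. Another is to treat three or more particles with two-body interactions, where most nearby free states are not coupled at first order.

## References

1. L. D'Alessio, Y. Kafri, A. Polkovnikov and M. Rigol, Adv. Phys. **65**, 239 (2016).
2. G. Zisling, L. F. Santos and Y. Bar Lev, *How many particles make up a chaotic many-body quantum system?*, arXiv:2012.14436.
3. T. Fogarty, M. Á. García-March, L. F. Santos and N. L. Harshman, Quantum **5**, 486 (2021).
4. X. Waintal, D. Weinmann and J.-L. Pichard, Eur. Phys. J. B **7**, 451 (1999).
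5. M. Olshanii, G. Aupetit-Diallo, S. G. Jackson, P. Vignolo and M. Albert, arXiv:2511.13385.
6. H. Perrin, J. K. Asbóth, J.-N. Fuchs and R. Mosseri, arXiv:2106.09603.
7. E. Kritchevski, B. Valkó and B. Virág, Commun. Math. Phys. **314**, 775 (2012).
8. B. Valkó and B. Virág, Trans. Amer. Math. Soc. **366**, 3709 (2014).
9. OpenAI, *Fixed-energy universality for weak Anderson disorder on random regular graphs*, preprint (2026), github.com/openai/math.
10. F. Yang and J. Yin, arXiv:2612.36895.
11. S. Åberg, Phys. Rev. Lett. **64**, 3119 (1990); Ph. Jacquod and D. L. Shepelyansky, Phys. Rev. Lett. **79**, 1837 (1997).
12. N. Rosenzweig and C. E. Porter, Phys. Rev. **120**, 1698 (1960).
13. B. Landon and H.-T. Yau, Commun. Math. Phys. **355**, 949 (2017).
14. B. Landon, P. Sosoe and H.-T. Yau, Adv. Math. **346**, 1137 (2019), arXiv:1609.09011.
15. L. Benigni, Ann. Inst. H. Poincaré Probab. Statist. **56**, 2822 (2020), arXiv:1711.07103.
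16. G. Cipolloni, L. Erdős and J. Henheik, arXiv:2607.02446.
17. V. Oganesyan and D. A. Huse, Phys. Rev. B **75**, 155111 (2007); Y. Y. Atas, E. Bogomolny, O. Giraud and G. Roux, Phys. Rev. Lett. **110**, 084101 (2013).
18. E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chapter VIII.
19. L. Le Cam, Pacific J. Math. **10**, 1181 (1960).
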